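\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\mathfrak d_t}
\newcommand{\dw}{\mathfrak d_\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\overline D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Reflected stochastic differential games with random coefficients: short proofs of existence and uniqueness for the stochastic Hamilton--Jacobi--Bellman--Isaacs equation}
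\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}.
We give short proofs of the two main theorems of Buckdahn, Li and Li \cite{BLL} on zero-sum games with a reflected state, a recursive payoff and random coefficients. The first says that the value functions are viscosity solutions of stochastic Hamilton--Jacobi--Bellman--Isaacs (HJBI) equations with nonlinear Neumann conditions. The second is a comparison theorem in a one-dimensional linear case. The first theorem needs a correction: we show by an example that the value function can be discontinuous when the boundary generator depends on the controls. We prove continuity when it does not, and we prove that a continuous value function is a viscosity solution in all cases. The comparison theorem is proved in full, under slightly weaker assumptions. The proofs need no Markovian approximation, stability theory, measurable selection theorem, nonlinear optimal stopping or Schauder estimates.

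\section{Introduction}

This paper is concerned with two-player zero-sum games whose coefficients are random and whose state is kept in a bounded domain. The state solves a reflected stochastic differential equation (RSDE) in the sense of Lions and Sznitman \cite{LS} and Saisho \cite{Sa}. The payoff solves a generalized backward stochastic differential equation (GBSDE) of Pardoux and Zhang \cite{PZ}. The integral against the reflection process in this equation leads to a nonlinear Neumann condition.

For deterministic coefficients, Buckdahn and Li \cite{BL} obtained the dynamic programming principle (DPP) for recursive games from Peng's backward semigroups. Reflection was added by Li and Tang \cite{LT} for one player and by Xiao and Tian \cite{XT} for two. For random coefficients the value is a random field, governed by the stochastic Hamilton--Jacobi--Bellman equation of Peng \cite{Peng}. Its viscosity theory is due to Qiu \cite{Q18,Q26}, and to Qiu and Zhang \cite{QZ} for games. Bayraktar and Qiu \cite{BQ} constructed strong solutions of a one-dimensional Neumann problem. The closest work is that of Buckdahn, Li and Li \cite{BLL}, from which we take the model, the notion of solution and the statements to be proved.

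The game is as follows. Given a stopping time $\tau$, an $\F_\tau$-measurable state $\xi\in\Db$ and controls $\theta,\gamma$, consider on $[\tau,T]$
\begin{align}
dX_s&=b(s,X_s,\theta_s,\gamma_s)\,ds+\sigma(s,X_s,\theta_s,\gamma_s)\,dW_s+\vec n(X_s)\,dK_s,\qquad X_\tau=\xi,\label{rsde}\\
-dY_s&=f(s,X_s,Y_s,Z_s,\theta_s,\gamma_s)\,ds+g(s,X_s,Y_s,\theta_s,\gamma_s)\,dK_s-Z_s\,dW_s.\label{gbsde}
\end{align}
Here $X$ stays in $\Db$ and $\vec n$ is the inward normal. The process $K$ is continuous, starts at $0$, and increases only when $X\in\partial D$. The payoff is $J(\tau,\xi;\theta,\gamma):=Y_\tau$ for the terminal condition $Y_T=\Phi(X_T)$. The lower value is
\begin{equation}\label{value}
\V(\tau,\xi):=\essinf_{\mu\in\mathcal M_\tau}\ \esssup_{\theta\in\Theta}\ J(\tau,\xi;\theta,\mu(\theta)),
\end{equation}
where $\mu$ runs over the nonanticipative strategies of player II. For a random field with $d\varphi(t,x)=\dt\varphi\,dt+\dw\varphi\,dW_t$, define the following functions of $(s,x,\theta,\gamma)$:
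\begin{align*}
F^\varphi&:=\dt\varphi+\operatorname{tr}\bigl(\tfrac12\sigma\sigma^*D^2\varphi+\sigma(D\dw\varphi)^*\bigr)+\langle b,D\varphi\rangle+f\bigl(s,x,\varphi,\dw\varphi+(D\varphi)^*\sigma,\theta,\gamma\bigr),\\
B^\varphi&:=\langle\vec n,D\varphi\rangle+g(s,x,\varphi,\theta,\gamma).
\end{align*}
The lower stochastic HJBI equation is
\begin{equation}\label{hjbi}
\sup_{\theta}\inf_{\gamma}F^u=0\ \text{ in }[0,T)\times D,\qquad u(T,\cdot)=\Phi,
\end{equation}
with the Neumann condition given by $B^u$, in the sense of Definition \ref{def:visc}. The upper value and the upper equation are obtained by exchanging the roles of the players.

Theorem 5.1 of \cite{BLL} states that the lower value is a viscosity solution of \eqref{hjbi}, which by definition includes its continuity. Theorem 6.1 of \cite{BLL} gives comparison and uniqueness in a linear case. We prove the second in full. \emph{The first is false as stated}, because it allows $g$ to depend on the controls, and the value can then be discontinuous (Example \ref{ex}). We prove it as stated for every $g$ that does not depend on the controls. For general $g$ we prove it whenever the value is continuous.

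The proofs are shorter than those of \cite{BLL} for four reasons.
\begin{enumerate}
\item One linear inequality, Lemma \ref{lem:lin}, replaces the comparison and stability estimates for GBSDEs. It also gives the four viscosity inequalities in one computation, without exit times for the state and without the chain of auxiliary equations in \cite[Section 5]{BLL}.
\item For continuity in $x$, we add to the difference of two payoffs a term that cancels both reflection integrals up to a small error. The difference of two reflection processes is never estimated.
\item We prove the DPP first, using no continuity, and deduce continuity in time from it. In \cite{QZ,BLL} continuity in time comes first and requires an approximation by Markovian games.
\item For comparison, the martingale part of a classical Snell envelope gives a test field that touches pathwise, and a finite cosine expansion gives the approximate solutions.
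\end{enumerate}

Several ingredients are borrowed. Lemma \ref{lem:rsde} is the argument of \cite{LS}, and Lemma \ref{lem:lin} is the adjoint-process argument of \cite{EPQ,PZ}. The correction term in Proposition \ref{prop:holder} imitates the test functions of Barles \cite{Ba}. The pasting in the DPP follows \cite{BL}, and the selection of a first index is a familiar device; see \cite{Kr}. Short-time estimates like \eqref{short} occur in \cite{LT} and \cite[Appendix B]{BLL}. The continuity of Brownian martingales is used for one-player value functions in \cite{Q18}. Optimal stopping as a source of test functions comes from \cite{EKTZ,Q18}, and \cite{Q26} works with pathwise contact and the classical Snell envelope. Our energy estimate is a finite-dimensional form of those in \cite{DT,BQ}. The lifting of the boundary data and the absorption of errors by a process independent of $x$ are as in \cite{QZ,BLL}.

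Section 2 fixes the assumptions, and Section 3 contains the estimates. Section 4 proves the DPP and continuity and defines viscosity solutions. Sections 5 and 6 treat existence and uniqueness. The counterexample is in Appendix A.

\section{Preliminaries}

Let $W$ be an $m$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\F_t)$, and write $E_\tau:=E[\,\cdot\mid\F_\tau]$. Stopping times take values in $[0,T]$. For a Banach space $\mathbb B$, let $\mathcal S^p(\mathbb B)$ be the space of continuous adapted processes with $\sup_t\|Y_t\|\in L^p$. Let $L^{p,q}(\mathbb B)$ be the space of progressive processes with $(\int_0^T\|Z_t\|^q\,dt)^{1/q}\in L^p$. The subscript ``loc'' means ``on $[0,T_0]$ for every $T_0<T$''.

\begin{definition}
A field $\varphi\in\mathcal S^4(C_b^1(\R^d))$ belongs to $\mathcal C^3_\F$ if $d\varphi(t,x)=\dt\varphi\,dt+\dw\varphi\,dW_t$ on $[0,T)$, where $\dt\varphi\in L^{4,4}_{\rm loc}(C^1_b)$, $\dw\varphi\in L^{4,2}_{\rm loc}(C_b^2)$, and $D\varphi,D^2\varphi,D\dt\varphi,D\dw\varphi\in\mathcal S^4_{\rm loc}(C_b^1)$.
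\end{definition}

This class contains the real It\^o processes with deterministic initial value, drift in $L^{4,4}$ and diffusion coefficient in $L^{4,2}$. If both coefficients are bounded and continuous, it also contains their products with functions in $C_b^\infty$. Let $\varphi\in\mathcal C^3_\F$ and $dX=dA+\sigma\,dW$, with $A$ continuous and of finite variation. The It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku} reads
\begin{equation}\label{iw}
d\varphi(s,X_s)=\bigl[\dt\varphi+\operatorname{tr}\bigl(\tfrac12\sigma\sigma^*D^2\varphi+\sigma(D\dw\varphi)^*\bigr)\bigr]ds+\langle D\varphi,dA_s\rangle+\bigl(\dw\varphi+(D\varphi)^*\sigma\bigr)dW_s .
\end{equation}

The controls $\theta\in\Theta$ and $\gamma\in\Gamma$ are progressive processes with values in compact metric spaces $\Theta_0$ and $\Gamma_0$. The following assumption is in force throughout. After enlarging $L$, it is implied by \cite[Assumption 4.1]{BLL}.

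\begin{assumption}\label{A}
{\rm(i)} The set $D\subset\R^d$ is bounded, connected and open, with $D=\{\phi_D>0\}$ and $\partial D=\{\phi_D=0\}$. Here $\phi_D\in C^1(\R^d)$, its gradient $\vec n:=D\phi_D$ is Lipschitz, and $|\vec n|=1$ on $\partial D$.

{\rm(ii)} $\Phi$ is $\F_T$-measurable. The coefficients $b,\sigma,f,g$ are predictable and, for each $\omega$, continuous in the other variables. On $\Db$ all five are $L$-Lipschitz in $x$, and bounded by $L$ when $(y,z)=0$. Moreover, $f$ is $L_f$-Lipschitz in $(y,z)$ for the norm $|y|+|z|$, and $g$ is $L_g$-Lipschitz in $y$, where $L_f,L_g\le L$.

{\rm(iii)} For each $(\theta,\gamma)\in\Theta_0\times\Gamma_0$, the field $g$ is of class $\mathcal C^3_\F$ in $(x,y)\in\Db\times\R$. The fields $\dt g$ and $\dw g$ are continuous, and
$|Dg|+|D^2g|+|\dt g|+|\dw g|+|D\dw g|\le L(1+|y|)$.
\end{assumption}

Equation \eqref{rsde} has a unique solution \cite{LS,Sa}. Suppose that $K_T$ has all exponential moments, which Lemma \ref{lem:rsde} will show. Then a GBSDE whose generators are Lipschitz in $(y,z)$ and bounded at $(y,z)=0$, and whose terminal value is in $L^4$, has a unique solution in $\mathcal S^2\times L^{2,2}$ \cite[Theorem 1.6]{PZ}.

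We write $C$ for constants that do not depend on the controls or on the initial data. Throughout, $p\ge2$ and $0<h\le T$.

\section{Estimates for the state and the payoff}

\begin{lemma}\label{lem:rsde}
Let $(X,K)$ and $(X',K')$ solve \eqref{rsde} from $(\tau,\xi)$ and $(\tau,\xi')$ with the same controls. For $\lambda>0$ and stopping times $\tau\le\rho\le\tau+h$,
\[
E_\tau e^{\lambda K_T}\le C_\lambda,\qquad
E_\tau\Bigl[\sup_{[\tau,\rho]}|X-\xi|^p+K_\rho^p\Bigr]\le C_ph^{p/2},\qquad
E_\tau\sup_{[\tau,T]}|X-X'|^p\le C_p|\xi-\xi'|^p .
\]
\end{lemma}

\begin{proof}
Mollifying $2\phi_D$ gives a smooth $\psi$ with $\langle D\psi,\vec n\rangle\ge1$ on $\partial D$. By It\^o's formula,
\begin{equation}\label{K}
K_s\le C|X_s-\xi|+C(s-\tau)-\int_\tau^s(D\psi)^*\sigma\,dW .
\end{equation}
The integrand is bounded, so the first estimate follows.

Taylor's formula for $\phi_D$ gives $\langle x-x',\vec n(x)\rangle\le c_0|x-x'|^2$ for $x\in\partial D$ and $x'\in\Db$. Hence the reflection terms are nonpositive in the differentials of
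\[
R:=e^{-2c_0\psi(X)}|X-\xi|^2\qquad\text{and}\qquad R':=e^{-2c_0(\psi(X)+\psi(X'))}|X-X'|^2 .
\]
Thus $dR\le C\,ds+q\,dW$ with $|q|\le C\sqrt R$, and $dR'\le CR'\,ds+q'\,dW$ with $|q'|\le CR'$. The Burkholder--Davis--Gundy (BDG) and Young inequalities give $E_\tau\sup_{[\tau,\rho]}R^p\le Ch^p$. With \eqref{K}, this proves the second estimate. The third follows from the BDG and Gronwall inequalities for $R'$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $K$ and $\tau\le\rho\le\tau+h$ be as above. Let $Y\in\mathcal S^2$, and let $A$ be continuous and adapted, with square integrable total variation. Suppose that, for some constant $c$,
\[
-dY\le c(|Y|+|Z|)\,ds+c|Y|\,dK+dA-Z\,dW\qquad\text{on }[\tau,\rho].
\]
Then there is a positive continuous adapted process $\Lambda$ such that
\[
Y_\tau\le E_\tau\Bigl[\Lambda_\rho Y_\rho+\int_\tau^\rho\Lambda\,dA\Bigr],\qquad E_\tau\sup_{[\tau,\rho]}|\Lambda-1|^p\le C_{p,c}\,h^{p/2}.
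\]
\end{lemma}

\begin{proof}
Let $\Lambda_\tau=1$ and $d\Lambda=c\Lambda\bigl[\operatorname{sgn}(Y)(ds+dK)+|Z|^{-1}Z\,dW\bigr]$, where $0/0=0$. Since $K_T$ has exponential moments, $E_\tau\sup\Lambda^p\le C$ for all $p$. The equation for $\Lambda$, the BDG inequality and Lemma \ref{lem:rsde} then give the second estimate. By the product rule, $\Lambda Y+\int\Lambda\,dA$ is a local submartingale. Its supremum is integrable, so it is a submartingale.
\end{proof}

For $\rho\ge\tau$ and bounded $\F_\rho$-measurable $\eta$, let $G_{\tau,\rho}^{\xi;\theta,\gamma}[\eta]:=Y_\tau$, where $(Y,Z)$ solves \eqref{gbsde} on $[\tau,\rho]$ with $Y_\rho=\eta$. We omit the superscripts when they are clear. By uniqueness,
\begin{equation}\label{flow}
J(\tau,\xi;\theta,\gamma)=G_{\tau,\rho}^{\xi;\theta,\gamma}\bigl[J(\rho,X_\rho;\theta,\gamma)\bigr].
\end{equation}

\begin{lemma}\label{lem:G}
With constants that may depend on a bound for $|\eta|$, the following hold.

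{\rm(i)} $|Y|\le C$ and $E_\tau(\int_\tau^\rho|Z|^2ds)^2\le C$.

{\rm(ii)} If $\eta\le\eta'+\eps$ for a constant $\eps\ge0$, then $G_{\tau,\rho}[\eta]\le G_{\tau,\rho}[\eta']+C\eps$.

{\rm(iii)} If $\rho\le\tau+h$, then $|G_{\tau,\rho}[\eta]-E_\tau\eta|\le C\sqrt h$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:lin} for $\pm Y$, with $dA=L(ds+dK)$, gives (iii). Applied from any intermediate time, it also bounds $Y$. It\^o's formula for $Y^2$ now gives
\[
\int_\tau^\rho|Z|^2ds\le C(1+K_T)-4\int_\tau^\rho YZ\,dW .
\]
Taking first and then second conditional moments completes (i). For (ii), apply Lemma \ref{lem:lin} to the difference of the two solutions, with $A=0$.
\end{proof}

\begin{proposition}\label{prop:holder}
If $g$ does not depend on the controls, then
\[
|J(\tau,\xi;\theta,\gamma)-J(\tau,\xi';\theta,\gamma)|\le C|\xi-\xi'|^{1/2}.
\]
\end{proposition}

\begin{proof}
A prime refers to the solution started from $\xi'$, and a hat to a difference, as in $\hat X=X-X'$. For $0<\eps\le1$, let $\nu$ be the mollification of $\vec n$ at scale $\eps$. On $\Db$ we have $|\nu-\vec n|\le C\eps$, $|\nu|+|D\nu|\le C$ and $|D^2\nu|\le C/\eps$. The process $H_s:=g(s,X'_s,Y'_s)\,\nu(X'_s)$ is bounded. By \eqref{iw} and Assumption \ref{A}(iii), $dH=dH^0+Q\,dW$, where
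\[
|Q|\le C(1+|Z'|),\qquad |dH^0|\le C\eps^{-1}\bigl[(1+|Z'|^2)\,ds+dK'\bigr].
\]
Put $\tilde Y:=\hat Y+\langle H,\hat X\rangle$ and $\tilde Z:=\hat Z+H^*\hat\sigma+\hat X^*Q$. Write $g$ and $g'$ for the values of the boundary generator along the two solutions. Then
\begin{align*}
-d\tilde Y={}&\bigl(\hat f-\langle H,\hat b\rangle-\langle Q,\hat\sigma\rangle\bigr)ds-\langle\hat X,dH^0\rangle-\tilde Z\,dW\\
&+\bigl(g-\langle H,\vec n(X)\rangle\bigr)dK-\bigl(g'-\langle H,\vec n(X')\rangle\bigr)dK'.
\end{align*}
The coefficient of $ds$ is at most $L(|\tilde Y|+|\tilde Z|)+C|\hat X|(1+|Z'|)$. Since $|\vec n|=1$ on $\partial D$, the coefficient of $dK$ is at most $L|\tilde Y|+C(\eps+|\hat X|)$ when $X\in\partial D$. For the same reason, that of $dK'$ is at most $C\eps$ in absolute value when $X'\in\partial D$. So Lemma \ref{lem:lin} applies to $\tilde Y$ with
\[
dA=C\eps\,(dK+dK')+C\eps^{-1}|\hat X|\bigl[(1+|Z'|^2)\,ds+dK+dK'\bigr].
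\]
We have $|\tilde Y_T|\le C|\hat X_T|$ and $|\tilde Y_\tau-\hat Y_\tau|\le C|\xi-\xi'|$. H\"older's inequality and Lemmas \ref{lem:rsde} and \ref{lem:G}(i) therefore give $\hat Y_\tau\le C(\eps+\eps^{-1}|\xi-\xi'|)$. Minimize over rational $\eps$, and then exchange $\xi$ and $\xi'$.
\end{proof}

\section{The value function and the notion of solution}

As in \cite{BLL}, two controls \emph{agree} on a random set if they coincide there $ds\otimes dP$-a.e. When $g$ depends on the controls, this identification does not preserve the payoff, since $dK$ can charge Lebesgue-null sets. In that case we require the controls to coincide outside an evanescent set. The proofs read the same under both conventions.

\begin{definition}
A map $\mu:\Theta\to\Gamma$ belongs to $\mathcal M_\tau$ if, for every stopping time $S\ge\tau$, the controls $\mu(\theta)$ and $\mu(\theta')$ agree on $(\tau,S]$ whenever $\theta$ and $\theta'$ do.
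\end{definition}

For deterministic $(t,x)$, formula \eqref{value} gives the lower value function of \cite{BLL}. Indeed, a strategy on $[0,T]$ yields one in $\mathcal M_t$ by freezing the past of $\theta$, and one in $\mathcal M_t$ extends to $[0,T]$ by a constant. By Lemma \ref{lem:G}(i), $|\V|\le C$.

Put $I(\tau,\xi;\mu):=\esssup_\theta J(\tau,\xi;\theta,\mu(\theta))$. We shall use two consequences of locality. First, by uniqueness, the payoff on an event $A\in\F_\tau$ depends only on the initial state and the controls on $A$. Hence
\begin{equation}\label{local}
I(\tau,\xi;\mu)=I(\tau,\xi';\mu)\quad\text{and}\quad\V(\tau,\xi)=\V(\tau,\xi')\qquad\text{on }\{\xi=\xi'\}.
\end{equation}
Second, for each $\eps>0$ some $\theta$ satisfies $J(\tau,\xi;\theta,\mu(\theta))\ge I(\tau,\xi;\mu)-\eps$. To see this, write $I$ as the supremum along a sequence $(\theta^i)$. After time $\tau$, use the first $\theta^i$ whose payoff is within $\eps$ of $I$. On the event $A$ where $\theta^i$ is used, $\mu(\theta)$ agrees with $\mu(\theta^i)$, by nonanticipativity with $S=T\mathbf 1_A+\tau\mathbf 1_{A^c}$.

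\begin{theorem}\label{dpp}
For all stopping times $\tau\le\rho$,
\[
\V(\tau,\xi)=\essinf_{\mu\in\mathcal M_\tau}\ \esssup_{\theta\in\Theta}\ G_{\tau,\rho}^{\xi;\theta,\mu(\theta)}\bigl[\V(\rho,X_\rho)\bigr].
\]
\end{theorem}

\begin{proof}
Fix $\mu\in\mathcal M_\tau$ and $\eps>0$. Let $\eta^\theta$ be the state at time $\rho$ under $(\theta,\mu(\theta))$. Write $\oplus$ for concatenation at $\rho$, the second control being used on $(\rho,T]$.

Given $\theta$, the map $\theta'\mapsto\mu(\theta\oplus\theta')$ belongs to $\mathcal M_\rho$. Hence some $\theta'$ satisfies
$J(\rho,\eta^\theta;\theta',\mu(\theta\oplus\theta'))\ge\V(\rho,\eta^\theta)-\eps$.
Since $\mu(\theta\oplus\theta')$ agrees with $\mu(\theta)$ on $(\tau,\rho]$, identity \eqref{flow} and Lemma \ref{lem:G}(ii) give
\[
I(\tau,\xi;\mu)\ge G_{\tau,\rho}^{\xi;\theta,\mu(\theta)}[\V(\rho,\eta^\theta)]-C\eps .
\]
This proves ``$\ge$''.

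For the converse, player II continues after $\rho$ with the first $\eps$-optimal strategy. Well-order $\mathcal M_\rho$ as $(\nu_\alpha)$. For an $\F_\rho$-measurable state $\eta$, put
\[
O_\alpha(\eta):=\{I(\rho,\eta;\nu_\alpha)\le\V(\rho,\eta)+\eps\},\qquad
A_\alpha(\eta):=O_\alpha(\eta)\setminus\operatorname{ess}\bigcup_{\beta<\alpha}O_\beta(\eta),
\]
where the essential union is the event with indicator $\esssup_{\beta<\alpha}\mathbf 1_{O_\beta(\eta)}$. The events $A_\alpha(\eta)\in\F_\rho$ are a.s.\ disjoint, so only countably many are not null. By transfinite induction, the union of these contains each $O_\alpha(\eta)$ a.s. This union is a.s.\ $\Omega$, because an essential infimum is the infimum of a countable subfamily. Define
\[
\tilde\mu(\theta):=\mu(\theta)\oplus\nu_\alpha(\theta)\qquad\text{on }A_\alpha(\eta^\theta).
\]
If $\theta$ and $\theta'$ agree on $(\tau,S]$, then $\eta^\theta=\eta^{\theta'}$ on $\{S>\rho\}$. By \eqref{local}, the same $\nu_\alpha$ is selected for both controls on that event. Hence $\tilde\mu\in\mathcal M_\tau$. By \eqref{flow} and Lemma \ref{lem:G}(ii), for every $\theta$,
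\[
J(\tau,\xi;\theta,\tilde\mu(\theta))\le G_{\tau,\rho}^{\xi;\theta,\mu(\theta)}[\V(\rho,\eta^\theta)]+C\eps .
\]
This proves ``$\le$''.
\end{proof}

We say that \emph{the lower value is continuous} if there is $V\in\mathcal S^\infty(C(\Db))$ such that $V(\tau,\xi)=\V(\tau,\xi)$ a.s.\ for every $(\tau,\xi)$.

\begin{theorem}\label{cont}
If $g$ does not depend on the controls, then the lower value is continuous.
\end{theorem}

\begin{proof}
Proposition \ref{prop:holder} gives
\begin{equation}\label{holder}
|\V(\tau,\xi)-\V(\tau,\xi')|\le C|\xi-\xi'|^{1/2}.
\end{equation}
Fix $x\in\Db$. The DPP, Lemma \ref{lem:G}(iii), \eqref{holder} and Lemma \ref{lem:rsde} yield
\begin{equation}\label{short}
|\V(\tau,x)-E_\tau\V(\rho,x)|\le Ch^{1/4}\qquad\text{if }\tau\le\rho\le\tau+h .
\end{equation}
The DPP also shows that $\V(\tau,x)=\V(\rho,x)$ on $\{\tau=\rho\}$ when $\tau\le\rho$. This extends to any two stopping times, by comparing each with their minimum.

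Let $t_k=kT/n$. Put $M^n_t:=E_t\V(t_k,x)$ for $t\in[t_{k-1},t_k)$, and $M_T^n:=\Phi(x)$. Brownian martingales are continuous, so $M^n$ is continuous on each of these intervals, and $M^n_{t_k-}=\V(t_k,x)$. Apply \eqref{short} with $\rho$ the first grid point after $\tau$, and $\rho=T$ on $\{\tau=T\}$. This gives
\[
|M^n_\tau-\V(\tau,x)|\le Cn^{-1/4}\qquad\text{for every stopping time }\tau .
\]
Taking rational times shows that $(M^n)$ is a.s.\ uniformly Cauchy. Taking $\tau=t_k$ shows that the jumps of $M^n$ are at most $Cn^{-1/4}$. The limit $V(\cdot,x)$ is therefore continuous, and $V(\tau,x)=\V(\tau,x)$ for every $\tau$.

Carry out this construction for $x$ in a countable dense set. By \eqref{holder}, $V$ extends to an element of $\mathcal S^\infty(C(\Db))$. The identity $V(\tau,\xi)=\V(\tau,\xi)$ holds by \eqref{local} when $\xi$ takes finitely many values in the dense set. By \eqref{holder} it holds for all $\xi$.
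\end{proof}

We now recall \cite[Definition 4.3]{BLL} for bounded fields. For $M,N\ge0$ and $\eta\in L^4(\F_\rho)$, put
$\overline{\mathcal E}^{M,N}_{\tau,\rho}[\eta]:=\esssup\overline Y_\tau$, where
\begin{equation}\label{Ebar}
-d\overline Y=M(|\overline Y|+|\overline Z|)\,ds+N|\overline Y|\,dK-\overline Z\,dW,\qquad\overline Y_\rho=\eta .
\end{equation}
The supremum is over all $x\in\Db$ and all controls, $K$ being the reflection process started from $(\tau,x)$. We use a sign $\iota$, equal to $1$ for subsolutions and to $-1$ for supersolutions. On $\partial D$ put $F_1^\varphi:=F^\varphi\vee B^\varphi$ and $F_{-1}^\varphi:=F^\varphi\wedge B^\varphi$. In $D$ put $F_{\pm1}^\varphi:=F^\varphi$.

\begin{definition}\label{def:visc}
Let $u\in\mathcal S^\infty(C(\Db))$ and $\Omega_\tau\in\F_\tau$ with $P(\Omega_\tau)>0$. A field $\varphi\in\mathcal C^3_\F$ is an $(M,N)$-test field of sign $\iota$ for $u$ at $(\tau,\xi,\Omega_\tau)$ if there is a stopping time $\hat\tau\geq\tau$ such that, on $\Omega_\tau$, we have $\hat\tau>\tau$, $\varphi(\tau,\xi)=u(\tau,\xi)$ and
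\begin{equation}\label{test}
\overline{\mathcal E}^{M,N}_{\tau,\rho}\Bigl[\max_{y\in\Db}\iota(u-\varphi)(\rho,y)\Bigr]\le0\qquad\text{for all stopping times }\tau\le\rho\le\hat\tau .
\end{equation}
The field $u$ is an $(M_0,N_0)$-viscosity subsolution $(\iota=1)$ or supersolution $(\iota=-1)$ of \eqref{hjbi} if $\iota(u(T,\cdot)-\Phi)\le0$ and every such test field with $M\ge M_0$ and $N\ge N_0$ satisfies
\begin{equation}\label{visc}
\esslimsup_{s\downarrow\tau}\ \iota\sup_{\theta\in\Theta_0}\inf_{\gamma\in\Gamma_0}F^\varphi_\iota(s,\xi,\theta,\gamma)\ge0\qquad\text{a.s.\ on }\Omega_\tau .
\end{equation}
It is a viscosity solution if it is both.
\end{definition}

For $\varphi\in\mathcal C^3_\F$, define on $[0,T)$ the continuous adapted process
\[
\lambda_s:=C\bigl(1+\|\varphi(s)\|_{C_b^3}+\|D\dt\varphi(s)\|_{C_b}+\|D\dw\varphi(s)\|_{C^1_b}\bigr).
\]
By Assumption \ref{A}, if $C$ is large enough then, uniformly in $(\theta,\gamma)$,
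\begin{equation}\label{lip}
|B^\varphi(s,\cdot)|\le\lambda_s,\qquad F^\varphi(s,\cdot)\text{ and }B^\varphi(s,\cdot)\text{ are $\lambda_s$-Lipschitz on }\Db .
\end{equation}
In \cite{BLL} the limit in \eqref{visc} is taken as $(s,x)\to(\tau^+,\xi)$. By \eqref{lip}, this is the same condition.

\section{The existence result}

\begin{theorem}\label{exist}
Let Assumption \ref{A} hold.

{\rm(i)} If $g$ does not depend on the controls, then the lower value function is continuous and is an $(L_f,L_g)$-viscosity solution of \eqref{hjbi}.

{\rm(ii)} For general $g$, the lower value function is an $(L_f,L_g)$-viscosity solution whenever it is continuous.

The same statements hold for the upper value function and the upper equation.
\end{theorem}

\begin{proof}
By Theorem \ref{cont}, it suffices to prove (ii). The upper value is minus the lower value of the game with the players exchanged and the data $-f(\cdot,-y,-z)$, $-g(\cdot,-y)$, $-\Phi$. So it suffices to treat $V$. Clearly $V(T,\cdot)=\Phi$.

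Let $M\ge L_f$ and $N\ge L_g$. Let $\varphi$ be an $(M,N)$-test field of sign $\iota$ for $V$, and suppose that \eqref{visc} fails. We drop the superscript $\varphi$.

\medskip\noindent\textbf{Step 1.} \emph{Localization.}
The limit in \eqref{visc} is measurable for $\F_{\tau+}=\F_\tau$. Hence there are constants $k,\lambda>0$ and an event $A\subset\Omega_\tau$ in $\F_\tau$, with $P(A)>0$, on which this limit is less than $-2k$ and $\lambda_\tau<\lambda$. We may also assume that either $\xi\in\partial D$ on $A$ (the boundary case) or $\operatorname{dist}(\xi,\partial D)\ge1/\lambda$ on $A$. Call $s>\tau$ \emph{exceptional} if it violates
\begin{equation}\label{strict}
\iota\sup_\theta\inf_\gamma F_\iota(s,\xi,\theta,\gamma)\le-2k .
\end{equation}
On $A$, let $\rho_0$ be the earliest of the following times: $\hat\tau$; $(\tau+T)/2$; the first time after $\tau$ at which $\lambda_s=\lambda$; and the time at which the Lebesgue measure of the exceptional set starts to grow. Off $A$, put $\rho_0=\tau$. Then $\rho_0$ is a stopping time, $\rho_0>\tau$ on $A$, and almost no $s\in(\tau,\rho_0)$ is exceptional.

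In the boundary case, \eqref{strict} implies $\iota\sup_\theta\inf_\gamma B(s,\xi,\theta,\gamma)\le-2k$. Since $B$ is continuous, this holds for \emph{every} $s\in(\tau,\rho_0)$. In both cases, redefine $F(s,\xi,\cdot,\cdot)$ as $-2k\iota$ at the exceptional times. Then \eqref{strict} holds for every $s\in(\tau,\rho_0)$, and $F$ has been changed only on a Lebesgue-null set of times.

\medskip\noindent\textbf{Step 2.} \emph{Choice of controls.}
Fix dense sequences $(\theta^i)$ in $\Theta_0$ and $(\gamma^j)$ in $\Gamma_0$, and let $s\in(\tau,\rho_0)$.
\begin{itemize}
\item If $\iota=1$, let $\hat\mu(\theta)_s$ be the first $\gamma^j$ with $F_1(s,\xi,\theta_s,\gamma^j)<-k$.
\item If $\iota=-1$, let $\hat\theta_s$ be the first $\theta^i$ with $\inf_\gamma F_{-1}(s,\xi,\theta^i,\gamma)>k$.
\end{itemize}
These points exist by \eqref{strict} and continuity in $(\theta,\gamma)$. At all other times use $\gamma^1$ or $\theta^1$. This defines a strategy $\hat\mu\in\mathcal M_\tau$ or a control $\hat\theta\in\Theta$. Call a pair of controls \emph{good} if it has the form $(\theta,\hat\mu(\theta))$ when $\iota=1$, or $(\hat\theta,\gamma)$ when $\iota=-1$.

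Take a good pair and a deterministic $x\in\Db$, and let $(X,K)$ start from $(\tau,x)$. By \eqref{lip}, on $(\tau,\rho_0)$,
\begin{equation}\label{FB}
\begin{aligned}
\iota F(s,X_s,\theta_s,\gamma_s)&\le-k+\lambda|X_s-\xi|&&\text{for a.e.\ }s,\\
\iota B(s,X_s,\theta_s,\gamma_s)&\le C|X_s-\xi|^2&&\text{whenever }X_s\in\partial D .
\end{aligned}
\end{equation}
In the boundary case, the second line follows from $-k+\lambda r\le\lambda^2r^2/(4k)$. In the other case, it follows from $|B|\le\lambda$ and $|X_s-\xi|\ge1/\lambda$. From now on $C$ may depend on $k$ and $\lambda$.

\medskip\noindent\textbf{Step 3.} \emph{The contradiction.}
Let $\rho:=\rho_0\wedge(\tau+h)$. Along the same trajectory, let $(Y,Z)$ solve \eqref{gbsde} with $Y_\rho=V(\rho,X_\rho)$. Let $(\overline Y,\overline Z)$ solve \eqref{Ebar} with $\eta=\max_y\iota(V-\varphi)(\rho,y)$. Put
\[
\Delta_s:=\iota\bigl(Y_s-\varphi(s,X_s)\bigr)-\overline Y_s,\qquad
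Z^\Delta:=\iota\bigl(Z-\dw\varphi-(D\varphi)^*\sigma\bigr)-\overline Z .
\]
Then $\Delta_\rho\le0$, and $\overline Y_\tau\le0$ on $A$ by \eqref{test}. Moreover,
\[
|Y-\varphi|\le|\Delta|+|\overline Y|,\qquad|Z-\dw\varphi-(D\varphi)^*\sigma|\le|Z^\Delta|+|\overline Z|.
\]
We apply \eqref{iw} and the Lipschitz bounds for $f$ and $g$. Since $M\ge L_f$ and $N\ge L_g$, the generators in \eqref{Ebar} absorb the terms in $|\overline Y|$ and $|\overline Z|$, and we obtain
\[
-d\Delta\le\bigl[\iota F+L(|\Delta|+|Z^\Delta|)\bigr]ds+\bigl[\iota B+L|\Delta|\bigr]dK-Z^\Delta\,dW .
\]
By \eqref{FB} and Lemmas \ref{lem:lin} and \ref{lem:rsde}, on $A$,
\begin{align*}
\iota\bigl(Y_\tau-\varphi(\tau,x)\bigr)\le\Delta_\tau
&\le E_\tau\int_\tau^\rho\Lambda_s\bigl[(-k+\lambda|X_s-\xi|)\,ds+C|X_s-\xi|^2\,dK_s\bigr]\\
&\le-k\,E_\tau[\rho-\tau]+C\bigl(h^{3/2}+|x-\xi|\bigr).
\end{align*}
The last bound is the same for all good pairs. The DPP gives $\iota V(\tau,x)\le\esssup\,\iota Y_\tau$, the supremum being over good pairs. Therefore, a.s.\ on $A$,
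\[
\iota(V-\varphi)(\tau,x)\le-k\,E_\tau[\rho-\tau]+C\bigl(h^{3/2}+|x-\xi|\bigr).
\]
Both sides are continuous in $x$, so this holds for all $x$ simultaneously. At $x=\xi$ the left side vanishes. Integrating over $A$ and dividing by $h$, we get
\[
k\,E\Bigl[\mathbf 1_A\Bigl(\frac{\rho_0-\tau}{h}\wedge1\Bigr)\Bigr]\le C\sqrt h .
\]
Letting $h\downarrow0$ yields $kP(A)\le0$, a contradiction.
\end{proof}

\section{The uniqueness result in the linear case}

\subsection{Assumptions and statement}

Let $D=(0,1)$ and $W=(W^0,W^1)$, and let $(\F^0_t)$ be the augmented filtration of $W^0$. We write $\dw=(\mathfrak d_{\omega^0},\mathfrak d_{\omega^1})$ and use primes for derivatives in $x$. The norms $\|\cdot\|$ and $\|\cdot\|_\infty$ are those of $L^2(0,1)$ and $C([0,1])$.

\begin{assumption}\label{B}
The coefficients $b$ and $\sigma=(\sigma^0,\sigma^1)$ do not depend on the controls, and $|\sigma^1|^2\ge\kappa>0$. The generators are $f=L_yy+f_0(t,x,\theta,\gamma)$, with a constant $L_y\ge0$, and $g=g_0(t,x)$. The fields $b,\sigma,f_0,g_0$ are $(\F_t^0)$-adapted, and $\Phi$ is $\F^0_T$-measurable.
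\end{assumption}

This is \cite[Assumption 6.1]{BLL}, except that $\sigma$ need not be deterministic or of class $C^3$. Put $a:=\frac12(|\sigma^0|^2+|\sigma^1|^2)$ and $F_0:=\sup_\theta\inf_\gamma f_0$. Then
\[
\mathcal R[\varphi]:=\sup_\theta\inf_\gamma F^\varphi=\dt\varphi+a\varphi''+\sigma^0(\mathfrak d_{\omega^0}\varphi)'+\sigma^1(\mathfrak d_{\omega^1}\varphi)'+b\varphi'+L_y\varphi+F_0 .
\]
Since $B^\varphi$ does not depend on the controls, the two boundary operators in \eqref{visc} are $\mathcal R[\varphi]\vee B^\varphi$ and $\mathcal R[\varphi]\wedge B^\varphi$.

\begin{theorem}\label{unique}
Let Assumptions \ref{A} and \ref{B} hold. Let $u,v\in\mathcal S^\infty(C([0,1]))$ be a viscosity subsolution and a viscosity supersolution of \eqref{hjbi}, for any thresholds $(M_0,N_0)$. Then a.s.\ $u\le v$ on $[0,T]\times[0,1]$. In particular, the lower value function is the unique bounded $(L_y,0)$-viscosity solution. Under the Isaacs condition it equals the upper value function.
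\end{theorem}

\subsection{Comparison with a test field}

We use the following classical facts \cite[Propositions 2.3 and 5.1]{EKPPQ}. The Snell envelope $S$ of a process $\Xi\in\mathcal S^4$ is continuous, dominates $\Xi$, and satisfies $S_T=\Xi_T$. Moreover, $S=\mathsf M-\mathsf A$, where $\mathsf M$ is a martingale and $\mathsf A$ is continuous, starts at $0$, and increases only on $\{S=\Xi\}$. Since $E_t[\mathsf A_T-\mathsf A_t]\le2E_t\sup|\Xi|$, Garsia's inequality \cite[Chapter VI]{DM} gives $\mathsf A_T\in L^4$. Hence $\mathsf M\in\mathcal S^4$.

\begin{lemma}\label{lem:weak}
Let $u$ be a bounded viscosity subsolution, $\varphi\in\mathcal C^3_\F$, $\eps>0$ and $0\le r\in L^{4,4}$. Suppose that $\mathcal R[\varphi]\le r-\eps$ on $[0,1]$ and $B^\varphi\le-\eps$ at $x=0,1$. Then
\[
\max_x\,(u-\varphi)(t,x)\le e^{L_yT}E_t\Bigl[\|\Phi-\varphi(T)\|_\infty+\int_0^Tr_s\,ds\Bigr].
\]
\end{lemma}

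\begin{proof}
Let $S=\mathsf M-\mathsf A$ be the Snell envelope of
\[
\Xi_t:=e^{L_yt}\max_x(u-\varphi)(t,x)+\int_0^te^{L_ys}r_s\,ds,
\]
and let $\tau^*:=\inf\{t:S_t=\Xi_t\}$. If $\tau^*=T$ a.s., then $\mathsf A=0$ and $\Xi_t\le S_t=E_t\Xi_T$, which proves the claim.

Otherwise, choose $T_0<T$ such that $\Omega_\tau:=\{\tau^*<T_0\}$ has positive probability, and put $\tau:=\tau^*\wedge T_0$. Let $\xi$ be the smallest maximizer of $(u-\varphi)(\tau,\cdot)$. Define
\[
\psi(t,x):=\varphi(t,x)+e^{-L_yt}\Bigl(\mathsf M_t-\int_0^te^{L_ys}r_s\,ds\Bigr),
\]
so that $\psi\in\mathcal C^3_\F$. Since $\mathsf M\ge\Xi$, with equality at $\tau^*$, we have $\psi\ge u$ everywhere and $\psi(\tau,\xi)=u(\tau,\xi)$ on $\Omega_\tau$. By Lemma \ref{lem:lin} with $A=0$, condition \eqref{test} holds with $\hat\tau=T$ for all $M,N$. But $\mathcal R[\psi]=\mathcal R[\varphi]-r\le-\eps$ and $B^\psi=B^\varphi\le-\eps$, which contradicts \eqref{visc}.
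\end{proof}

\subsection{Approximate solutions and the end of the proof}

Fix $\chi_0,\chi_1\in C_b^\infty(\R)$ with $\vec n(j)\chi_i'(j)=-\delta_{ij}$ for $i,j\in\{0,1\}$.

\begin{lemma}\label{lem:approx}
For every $\eps>0$ there is $\varphi\in\mathcal C^3_\F$ such that $B^\varphi=0$ at $x=0,1$, $\|\mathcal R[\varphi]\|_\infty\in L^{4,4}$, and
\[
E\Bigl[\|\Phi-\varphi(T)\|_\infty+\int_0^T\|\mathcal R[\varphi]\|_\infty\,dt\Bigr]<\eps .
\]
\end{lemma}

\begin{proof}
Put $\ell:=g_0(t,0)\chi_0+g_0(t,1)\chi_1$. Then $\ell\in\mathcal C^3_\F$ and $B^\ell=0$ at both endpoints. Condition the decomposition of $g_0$ on $\F^0_T$. Its uniqueness shows that $\dt g_0$ and $\mathfrak d_{\omega^0}g_0$ are $(\F^0_t)$-adapted and that $\mathfrak d_{\omega^1}g_0=0$. Thus $\mathcal R[\ell]$ is $(\F^0_t)$-adapted, bounded and uniformly Lipschitz in $x$.

Let $\Pi_n$ be the orthogonal projection of $L^2(0,1)$ onto $\mathcal H_n:=\operatorname{span}\{\cos k\pi x:0\le k\le n\}$. If $q\in H^1(0,1)$ has cosine coefficients $q_k$, then $q'$ has sine coefficients $-k\pi q_k$. The Cauchy--Schwarz inequality therefore gives
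\begin{equation}\label{cos}
\|q-\Pi_nq\|_\infty\le Cn^{-1/2}\|q'\| .
\end{equation}
For $n\ge j$, consider the following equation for $\mathcal H_n$-valued $(\F^0_t)$-adapted processes $(w,z)$:
\[
-dw=\Pi_nq\,dt-z\,dW^0,\qquad w(T)=\Pi_j(\Phi-\ell(T)),
\]
where $q:=aw''+\sigma^0z'+bw'+L_yw+\mathcal R[\ell]$. This is a finite-dimensional linear BSDE with bounded coefficients, so it has a square integrable solution \cite{PP}. The field $\varphi:=\ell+w$ satisfies
\begin{equation}\label{res}
B^\varphi=0\text{ at }x=0,1,\qquad\mathcal R[\varphi]=q-\Pi_nq,\qquad\|\Phi-\varphi(T)\|_\infty\le Cj^{-1/2}.
\end{equation}

We claim that $E\int_0^T\|q'\|^2dt\le C_j$, uniformly in $n$. Write $q'=aw'''+\sigma^0z''+\varrho$, where
\[
\|\varrho\|\le C(1+\|w'\|+\|w''\|+\|z'\|).
\]
Even derivatives of $w$ lie in $\mathcal H_n$, and odd derivatives vanish at both endpoints. Hence
\[
\langle w'',(\Pi_nq)''\rangle=-\langle w''',q'\rangle,\qquad\langle w',(\Pi_nq)'\rangle=\langle w',q'\rangle .
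\]
Also, for some $c>0$ depending only on $\kappa$ and $L$,
\[
2a|w'''|^2+2\sigma^0w'''z''+|z''|^2=|\sigma^1w'''|^2+|\sigma^0w'''+z''|^2\ge c\bigl(|w'''|^2+|z''|^2\bigr).
\]
For $\beta\ge1$, It\^o's formula for $\mathsf e(t):=\|w''\|^2+\beta\|w'\|^2$ now gives
\[
E\mathsf e(t)+E\int_t^T\bigl(c\|w'''\|^2+c\|z''\|^2+\beta\|z'\|^2\bigr)ds
\le E\mathsf e(T)+E\int_t^T\bigl(2\|w'''\|\|\varrho\|+2\beta\|w'\|\|q'\|\bigr)ds .
\]
By Young's inequality, the last integrand is at most
\[
\tfrac c2\bigl(\|w'''\|^2+\|z''\|^2\bigr)+C_1\|z'\|^2+C_\beta(1+\mathsf e),
\]
with $C_1$ independent of $\beta$. Take $\beta=C_1+1$. The bound on $\mathsf e(T)$ depends on $j$ but not on $n$, so Gronwall's inequality proves the claim.

By \eqref{cos} and \eqref{res}, the required estimate holds if we choose first $j$ and then $n$ large. It remains to make $\varphi$ an element of $\mathcal C^3_\F$. In the formula
\[
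w(t)=w(0)-\int_0^t\Pi_nq\,ds+\int_0^tz\,dW^0,
\]
replace $\Pi_nq$ and $z$ by bounded continuous adapted $\mathcal H_n$-valued processes that are close to them in $L^{2,2}$. Since $\mathcal H_n$ is finite-dimensional, this preserves the strict estimate. The new field $\ell+w$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Take $\varphi$ from Lemma \ref{lem:approx}, and put
\[
\varphi^\pm:=\varphi\pm\eps(\chi_0+\chi_1),\qquad r:=\|\mathcal R[\varphi]\|_\infty+C\eps .
\]
Then $B^{\varphi^\pm}=\mp\eps$ at both endpoints, and $|\mathcal R[\varphi^\pm]|\le r-\eps$ if $C$ is large enough. Apply Lemma \ref{lem:weak} to $(u,\varphi^+)$. Apply it also to $(-v,-\varphi^-)$, for the equation with data $(-F_0,-g_0,-\Phi)$. Adding the two bounds gives
\[
E\max_x\,(u-v)^+(t,x)\le C\eps\qquad\text{for every }t .
\]
Let $\eps\downarrow0$. By continuity in $t$, we have $u\le v$ outside a single null set.

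Here $L_f=L_y$ and $L_g=0$, so Theorem \ref{exist}(i) shows that $V$ is an $(L_y,0)$-viscosity solution. Under the Isaacs condition the upper and lower equations coincide, and hence so do their solutions.
\end{proof}

\appendix
\section{A control-dependent boundary generator}

The H\"older estimate \cite[Lemma 4.2(ii)]{BLL} is deduced from \cite[Proposition 3.3]{BLL}, whose proof applies the It\^o--Wentzell formula to $g$. Once controls are inserted in $g$, the resulting field need not be a semimartingale. The following example shows that the conclusion itself can fail.

\begin{example}\label{ex}
Let $D$ be the unit disc in $\R^2$, $m=1$, $\Theta_0=\{-1,1\}$, and let $\Gamma_0$ be a single point. On $\Db$ put
\[
b(x,\theta)=\theta x,\qquad\sigma(x)=x_2\,x,\qquad g(\theta)=\mathbf 1_{\{\theta=-1\}},\qquad f=0,\qquad\Phi=0,
\]
and cut off $b$ and $\sigma$ smoothly outside $\Db$. These data satisfy \cite[Assumption 4.1]{BLL}. For $x\in\partial D$,
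\[
\V(0,x)=0\quad\text{if }x_2=0,\qquad\qquad\V(0,x)\ge T/2\quad\text{if }x_2\ne0 .
\]
Hence the value function has no continuous version, and it is not a viscosity solution in the sense of \cite[Definition 4.3]{BLL}.
\end{example}

\begin{proof}
We have $\V(0,x)=\sup_\theta E\int_0^T\mathbf 1_{\{\theta_s=-1\}}dK_s$. For $x\in\partial D$, uniqueness gives $X=Rx$, where $R_0=1$ and $dR=R(\theta\,ds+x_2R\,dW-dK)$. Thus $0<R\le1$, and $\zeta:=-\log R\ge0$ satisfies
\begin{equation}\label{zeta}
d\zeta=\bigl(\tfrac12x_2^2R^2-\theta\bigr)ds-x_2R\,dW+dK,\qquad\zeta_0=0 .
\end{equation}

Suppose that $x_2=0$. Then $\zeta$ is continuous and of finite variation, so $\mathbf 1_{\{\zeta=0\}}d\zeta=0$. This means $dK=\mathbf 1_{\{\zeta=0\}}\theta\,ds$. As $dK\ge0$, it does not charge $\{\theta=-1\}$, and every control has payoff $0$.

Suppose that $x_2\ne0$, and let $0<\delta<1$. Use $\theta=-1$ until $\zeta$ reaches $\delta$, then $\theta=1$ until $\zeta$ returns to $0$, and repeat. By continuity of the state, there are finitely many switches. The process $K$ grows only while $\theta=-1$, so the payoff is $EK_T$. Apply It\^o's formula to $((\delta-\zeta)^+)^2$. Since $R\ge1/3$ on $\{\zeta<\delta\}$ and $EK_T\le C$, we get
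\[
x_2^2\,E\int_0^T\mathbf 1_{\{\theta_s=-1\}}ds\le x_2^2\,E\int_0^T\mathbf 1_{\{\zeta_s<\delta\}}ds\le C\delta .
\]
Taking expectations in \eqref{zeta} and using $\zeta_T\ge0$ gives
\[
EK_T\ge E\int_0^T\bigl(\theta_s-\tfrac12\bigr)ds\ge\frac T2-\frac{C\delta}{x_2^2}.
\]
Let $\delta\downarrow0$.
\end{proof}

The controls used for the lower bound are piecewise constant in time. The discontinuity is therefore not caused by the convention for identifying controls on null sets.

\end{document}
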